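\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Mat}{\mathbb M}
\newcommand{\dimH}{\dim_H}
\newcommand{\dimSF}{\dim_{\mathcal{SF}}}
\newcommand{\dimS}{\dim_{\mathcal S}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sim}{Sim}

\title{A short proof of the packing theorem for rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheong, Pham, and Shen recently proved that the union of the images of a Borel set $E\subset\R^d$ under a Borel family $\Theta$ of rigid motions has Sobolev dimension at least
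\[
\dimSF E+\dimH\Theta-\frac{d(d-1)}2,
\]
where $\dimSF$ denotes spherical Fourier dimension. In particular, the union has positive Lebesgue measure if this number exceeds $d$. Their proof rests on fractional Sobolev estimates on the motion group. We give a short proof of the full theorem by Euclidean Fourier analysis. After the parameter measure is mollified in the vector space of all $d\times d$ matrices, the estimate follows from one application of Cauchy--Schwarz, one of Plancherel's theorem, and an average over rotations. The argument also yields their theorem for similarities.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 28A75, 42B10.

\noindent\textbf{Keywords.} Packing sets, rigid motions, Sobolev dimension, spherical averages.

\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix $d\ge2$. A rigid motion $x\mapsto gx+z$ of $\R^d$ will be written as a pair $(g,z)$ in $\Isom(\R^d)=O(d)\times\R^d$. A set $E\subset\R^d$ and a family $\Theta\subset\Isom(\R^d)$ determine the union
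\[
\Theta(E)=\bigcup_{(g,z)\in\Theta}(gE+z).
\]
The \emph{packing problem} is to decide how large $E$ and $\Theta$ can be while this union remains Lebesgue null, or remains of small dimension. We denote Lebesgue measure on $\R^k$ by $\Leb^k$ and Hausdorff dimension by $\dimH$. On a manifold, the latter refers to any smooth Riemannian metric. We abbreviate
\[
m=\dim O(d)=\frac{d(d-1)}2.
\]

For $X\subset\R^k$, let $\mathcal M(X)$ be the class of finite positive Borel measures whose support is a nonempty compact subset of $X$. The \emph{Fourier transform} of $\lambda\in\mathcal M(\R^k)$ and its \emph{Sobolev energy} of order $u\in\R$ are
\[
\wh\lambda(\zeta)=\int e^{-2\pi i y\cdot\zeta}\,d\lambda(y),
\qquad
J_u(\lambda)=\int_{\R^k}|\wh\lambda(\zeta)|^2(1+|\zeta|)^{u-k}\,d\zeta .
\]
The \emph{Sobolev dimension} of a nonempty set $X\subset\R^k$ is
\[
\dimS X=\sup\{u\in\R: J_u(\lambda)<\infty\text{ for some }\lambda\in\mathcal M(X)\}.
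\]
For $\mu\in\mathcal M(\R^d)$, the \emph{spherical average} $\sigma(\mu)(r)$, studied by Mattila \cite{Mattila87}, is the mean of $|\wh\mu(r\omega)|^2$ over $\omega\in S^{d-1}$. The \emph{spherical Fourier dimension} $\dimSF E$ of a nonempty set $E\subset\R^d$ is the supremum of those $\beta\in[0,d]$ for which some $\mu\in\mathcal M(E)$ satisfies
\begin{equation}\label{eq:spherical}
\sigma(\mu)(r)\lesssim(1+r)^{-\beta},\qquad r\ge0;
\end{equation}
see \cite{IMPPSS}. The value $\beta=0$ is always admissible. Here and below, the constants implicit in $\lesssim$ and $\sim$ may depend on the fixed sets, measures, and exponents, but not on frequencies or scales.

The problem was first studied for particular sets $E$. Wolff \cite{Wolff} treated unions of circles, and Oberlin \cite{Oberlin} treated unions of affine planes; further history can be found in \cite{Keleti,MattilaBook}. For a general Borel set $E$, Iosevich, Mattila, Palsson, Pham, Pham, Senger, and Shen \cite[Theorem~1.4]{IMPPSS} obtained sharp conditions for product families $\Theta=G\times Z$ with $\dimH G>(d-1)(d-2)/2$. They conjectured that the positive-measure statement holds for every Borel family \cite[Conjecture~1]{IMPPSS}. Cheong, Pham, and Shen \cite{CPS} proved the conjecture, together with the corresponding dimension bounds. We know of no other proof of their theorem, and the purpose of this paper is to give a simpler one.

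\subsection{Main results}

Both theorems below are due to Cheong, Pham, and Shen. Only the proofs are new.

\begin{theorem}[{\cite[Theorem~1.1]{CPS}}]\label{thm:main}
For all nonempty Borel sets $E\subset\R^d$ and $\Theta\subset\Isom(\R^d)$:
\begin{enumerate}
\item[(i)] $\dimS\Theta(E)\ge\dimSF E+\dimH\Theta-m$;
\item[(ii)] $\Leb^d(\Theta(E))>0$ whenever $\dimSF E+\dimH\Theta>m+d=d(d+1)/2$;
\item[(iii)] $\dimH\Theta(E)\ge u$ whenever $0<u<d$ and $\dimSF E+\dimH\Theta>m+u$.
\end{enumerate}
\end{theorem}

Similarities $x\mapsto rgx+z$ are parametrized by $(g,z,r)\in\Sim(\R^d)=O(d)\times\R^d\times(0,\infty)$. For $\Omega\subset\Sim(\R^d)$, let $\Omega(E)$ be the union of the sets $rgE+z$ with $(g,z,r)\in\Omega$.

\begin{theorem}[{\cite[Theorem~1.3]{CPS}}]\label{thm:similarity}
For all nonempty Borel sets $E\subset\R^d$ and $\Omega\subset\Sim(\R^d)$:
\begin{enumerate}
\item[(i)] $\dimS\Omega(E)\ge\dimH E+\dimH\Omega-(m+1)$;
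\item[(ii)] $\Leb^d(\Omega(E))>0$ whenever $\dimH E+\dimH\Omega>m+1+d$;
\item[(iii)] $\dimH\Omega(E)\ge u$ whenever $0<u<d$ and $\dimH E+\dimH\Omega>m+1+u$.
\end{enumerate}
\end{theorem}

The thresholds for positive measure are sharp by \cite[Section~6]{CPS}. That paper also contains results on stationary measures and incidences, which we do not revisit.

\subsection{Main ideas of the proofs: from the motion group to the space of matrices}

Take $\mu\in\mathcal M(E)$ satisfying \eqref{eq:spherical} and a measure $\tau$ of finite energy on $\Theta$. The image $\nu_0$ of $\mu\times\tau$ under $(x,g,z)\mapsto gx+z$ lives on $\Theta(E)$, and
\begin{equation}\label{eq:unweighted}
\wh{\nu_0}(\xi)=\int\wh\mu(g^T\xi)\,e^{-2\pi iz\cdot\xi}\,d\tau(g,z).
\end{equation}
Over a finite field, one estimates the analogous sum by Cauchy--Schwarz in $g$, followed by Plancherel \cite[Section~5]{IMPPSS}. As explained in \cite[Section~1.3]{CPS}, the obstacle in $\R^d$ is that $\tau$ need not have a density.

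The solution in \cite{CPS} is to prove a smoothing estimate, in Sobolev spaces on $\Isom(\R^d)$, for the operator $f\mapsto\int f(gx+z)\,d\mu(x)$. One first shows that \eqref{eq:spherical} persists when $\mu$ is multiplied by a smooth function. One then bounds derivatives of all orders along $O(d)$ and interpolates by the spectral theorem for the Laplace--Beltrami operator. Finally, Bessel kernel estimates in charts place $\tau$ in the dual Sobolev space.

Our proof needs none of these steps. We regard $\tau$ as a measure on $\R^{d\times d}\times\R^d$ and, at the frequency $\xi$, mollify it in the matrix variable at scale $1/|\xi|$. Three observations then make the finite-field argument work.

First, the phase $Ax\cdot\xi$ is linear in the matrix $A$, with gradient of length $|\xi||x|$. If the mollifier is radial, its only effect on \eqref{eq:unweighted} is therefore to replace $\mu$ by $w\mu$, where the weight $w$ is positive and \emph{does not depend on $\xi$}. So we use the image of $(w\mu)\times\tau$ as our measure on $\Theta(E)$, and there is no error term. We never need to estimate $\wh{w\mu}$. Second, the mollified measure lives on the $1/|\xi|$-neighbourhood of $O(d)$. This set is rotation invariant, so the integral of $|\wh\mu(A^T\xi)|^2$ over it is an integral of spherical averages. Third, the other factor in the Cauchy--Schwarz inequality is controlled by the ordinary Euclidean energy of $\tau$.

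The closest earlier argument is the second proof of the case $d=2$ in \cite[Appendix~A]{CPS}. It also applies Cauchy--Schwarz one frequency at a time, to an angular Fourier series that is truncated by a contour shift. Smoothing at the scale dual to the frequency is a familiar form of the uncertainty principle; for its use with fractal measures on $O(d)$, see Mattila \cite[Lemma~4.1]{Mattila22}. Expressing the Fourier transform of a linear image of $\tau$ as a restriction of $\wh\tau$, as we do in \eqref{eq:identity}, is standard in projection theory \cite{Falconer,Oberlin}.

Section~\ref{sec:preliminaries} records the textbook facts that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rigid-proof}, and Section~\ref{sec:similarity-proof} adds the average over scales needed for Theorem~\ref{thm:similarity}.

\section{Preliminaries}\label{sec:preliminaries}

This section recalls how energies measure the size of a set, and fixes our notation for matrices.

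\subsection{Energies and dimensions}

Let $I_u(\lambda)=\iint|y-y'|^{-u}\,d\lambda(y)\,d\lambda(y')$. We use two classical results \cite[Theorems~2.8 and~3.10]{MattilaBook}. For a nonempty Borel set $X\subset\R^k$,
\begin{equation}\label{eq:frostman}
\dimH X=\sup\{u\ge0:I_u(\lambda)<\infty\text{ for some }\lambda\in\mathcal M(X)\}.
\end{equation}
For $\lambda\in\mathcal M(\R^k)$ and $0<u<k$,
\begin{equation}\label{eq:energy}
I_u(\lambda)=c_{k,u}\int|\wh\lambda(\zeta)|^2|\zeta|^{u-k}\,d\zeta .
\end{equation}

\begin{lemma}\label{lem:dimensions}
Let $X\subset\R^k$ be nonempty.
\begin{enumerate}
\item[(a)] If $X$ is Borel and $-\infty<t<\dimH X$, then $J_t(\lambda)<\infty$ for some $\lambda\in\mathcal M(X)$.
\item[(b)] If $\dimS X>k$, then $X$ contains a compact set of positive Lebesgue measure.
\item[(c)] If $0<u<k$ and $\dimS X>u$, then $\dimH X\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
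The energy $J_u(\lambda)$ increases with $u$. Since $\wh\lambda$ is bounded, \eqref{eq:energy} shows that for $0<u<k$ it is finite exactly when $I_u(\lambda)$ is. Thus \eqref{eq:frostman} gives (a) when $\dimH X>0$, and, applied to $\spt\lambda$, it gives (c). If $\dimH X=0$, then $t<0$ and a point mass works in (a). In (b), some $\lambda\in\mathcal M(X)$ has $\wh\lambda\in L^2$, and is therefore absolutely continuous.
\end{proof}

\subsection{The space of matrices}

Let $\Mat=\R^{d\times d}$, with the inner product $A\cdot B=\sum_{i,j}A_{ij}B_{ij}$, the norm $|A|=(A\cdot A)^{1/2}$, and Lebesgue measure $dA$. For column vectors $x,\xi\in\R^d$,
\begin{equation}\label{eq:matrix}
x\cdot A^T\xi=Ax\cdot\xi=A\cdot(\xi x^T),\qquad
|\xi x^T|=|\xi||x|,\qquad |A^T\xi|\le|A||\xi|.
\end{equation}
Put $N=d^2+d$. The group $\Isom(\R^d)$ is a smooth submanifold of $\Mat\times\R^d=\R^N$, so $\dimH\Theta$ is the Hausdorff dimension of $\Theta$ as a subset of $\R^N$. The Fourier transform $\wh\tau(B,\xi)$ and the energy $J_t(\tau)$ of a measure $\tau$ on $\Mat\times\R^d$ are always taken in $\R^N$. By Fubini's theorem,
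\begin{equation}\label{eq:slice}
J_t(\tau)=\int_{\R^d}j_t(\xi)\,d\xi,
\qquad\text{where}\quad
j_t(\xi)=\int_{\Mat}|\wh\tau(B,\xi)|^2\bigl(1+|(B,\xi)|\bigr)^{t-N}\,dB .
\end{equation}

For a compact set $G\subset\Mat$, write $G_\delta=\{A\in\Mat:\dist(A,G)\le\delta\}$. If $G$ lies in a smooth $k$-dimensional submanifold, then it is covered by $\lesssim\delta^{-k}$ balls of radius $\delta$. Hence
\begin{equation}\label{eq:volume}
\Leb^{d^2}(G_\delta)\lesssim\delta^{d^2-k},\qquad 0<\delta\le1.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:rigid-proof}

We first separate the contributions of $\mu$ and $\tau$ by an inequality that holds for arbitrary affine maps. We then bound the contribution of $\mu$ by spherical averages and integrate in the frequency.

\subsection{The basic Fourier estimate}

\begin{lemma}\label{lem:basic}
Let $G\subset\Mat$ be compact, $\mu\in\mathcal M(\R^d)$, and $\tau\in\mathcal M(G\times\R^d)$. There is a continuous function $w:\spt\mu\to[1/2,1]$ such that the image $\nu$ of $(w\mu)\times\tau$ under $(x,A,z)\mapsto Ax+z$ satisfies, for each $t\in\R$,
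\begin{equation}\label{eq:basic}
|\wh\nu(\xi)|^2\lesssim R^{N-t}\,j_t(\xi)\int_{G_{1/R}}|\wh\mu(A^T\xi)|^2\,dA,
\qquad R=|\xi|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\varepsilon\le1$ with $\varepsilon|x|\le1/6$ on $\spt\mu$. Let $\phi\ge0$ be a smooth radial function on $\Mat$, with integral one and support in $\{|A|\le\varepsilon\}$. For $x\in\spt\mu$ and a unit vector $\omega\in\R^d$, set
\[
w(x)=\wh\phi(\omega x^T)=\int_{\Mat}\cos(2\pi Ax\cdot\omega)\,\phi(A)\,dA .
\]
This does not depend on $\omega$, because $\wh\phi$ is radial and $|\omega x^T|=|x|$. Moreover $1/2\le w\le1$, because $|2\pi Ax\cdot\omega|\le\pi/3$ on the support of $\phi$.

Fix $\xi$ with $R=|\xi|\ge1$, and define a function on $\Mat$ by
\[
h(A)=\int R^{d^2}\phi\bigl(R(A-A')\bigr)\,e^{-2\pi iz\cdot\xi}\,d\tau(A',z).
\]
It is smooth and supported in $G_{1/R}$, and its Fourier transform is
\[
\wh h(B)=\wh\phi(B/R)\,\wh\tau(B,\xi).
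\]
Taking $\omega=\xi/R$ shows that $\wh h(\xi x^T)=w(x)\wh\tau(\xi x^T,\xi)$ for $x\in\spt\mu$. Therefore, by \eqref{eq:matrix} and Fubini's theorem,
\begin{equation}\label{eq:identity}
\wh\nu(\xi)
=\int w(x)\,\wh\tau(\xi x^T,\xi)\,d\mu(x)
=\int\wh h(\xi x^T)\,d\mu(x)
=\int_{G_{1/R}}h(A)\,\wh\mu(A^T\xi)\,dA .
\end{equation}
Since $\wh\phi$ decays rapidly and $R+|B|\sim1+|(B,\xi)|$, we have
\[
|\wh\phi(B/R)|^2\lesssim(1+|B|/R)^{t-N}\sim R^{N-t}\bigl(1+|(B,\xi)|\bigr)^{t-N}.
\]
Plancherel's theorem now gives $\|h\|_2^2=\|\wh h\|_2^2\lesssim R^{N-t}j_t(\xi)$. Applying Cauchy--Schwarz to the last integral in \eqref{eq:identity} proves \eqref{eq:basic}.
\end{proof}

\subsection{Averaging over rotations}

\begin{lemma}\label{lem:rotations}
Let $G=O(d)$, and let $\mu\in\mathcal M(\R^d)$ satisfy \eqref{eq:spherical} with $0\le\beta\le d$. Then
\[
\int_{G_{1/R}}|\wh\mu(A^T\xi)|^2\,dA\lesssim R^{m-d^2-\beta},\qquad R=|\xi|\ge1 .
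\]
\end{lemma}

\begin{proof}
For $g\in O(d)$, the map $A\mapsto Ag$ is a linear isometry of $\Mat$ that carries $G$ onto itself. It therefore preserves both $G_{1/R}$ and $dA$. Thus the integral is unchanged when $A^T\xi$ is replaced by $g^TA^T\xi$. Averaging in $g$ with respect to Haar probability measure gives
\begin{equation}\label{eq:average}
\int_{G_{1/R}}|\wh\mu(A^T\xi)|^2\,dA=\int_{G_{1/R}}\sigma(\mu)(|A^T\xi|)\,dA .
\end{equation}
Each $A\in G_{1/R}$ lies within $1/R$ of an orthogonal matrix, so $|A^T\xi|\ge R-1$. By \eqref{eq:spherical}, the integrand on the right is $\lesssim R^{-\beta}$. By \eqref{eq:volume}, the domain has volume $\lesssim R^{m-d^2}$.
\end{proof}

\subsection{Integration in the frequency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be any real number with $u<\dimSF E+\dimH\Theta-m$. By the definition of $\dimSF E$, there are $\beta\in[0,d]$ and $\mu\in\mathcal M(E)$ satisfying \eqref{eq:spherical} such that
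\[
t:=u+m-\beta<\dimH\Theta .
\]
Lemma~\ref{lem:dimensions}(a), applied in $\R^N$, provides $\tau\in\mathcal M(\Theta)$ with $J_t(\tau)<\infty$.

Let $\nu$ be the measure of Lemma~\ref{lem:basic}, with $G=O(d)$. It is nonzero, and its support is the image of the compact set $\spt\mu\times\spt\tau$. Thus $\nu\in\mathcal M(\Theta(E))$. Since $(N-t)+(m-d^2-\beta)=d-u$, Lemmas~\ref{lem:basic} and~\ref{lem:rotations} give $|\wh\nu(\xi)|^2\lesssim|\xi|^{d-u}j_t(\xi)$ for $|\xi|\ge1$. By \eqref{eq:slice},
\begin{equation}\label{eq:final}
\int_{|\xi|\ge1}|\wh\nu(\xi)|^2|\xi|^{u-d}\,d\xi\lesssim J_t(\tau)<\infty .
\end{equation}
As $\wh\nu$ is bounded, it follows that $J_u(\nu)<\infty$. This proves (i). Parts (ii) and (iii) follow from (i) by Lemma~\ref{lem:dimensions}(b) and (c).
\end{proof}

\begin{remark}
There is no loss in the exponent in \eqref{eq:final}, so the endpoint statement of \cite[Remark~3.3]{CPS} also follows. Indeed, suppose that $\mu$ satisfies \eqref{eq:spherical} and that $I_{m+d-\beta}(\tau)<\infty$. Then \eqref{eq:final} holds with $u=d$, and $\nu$ has an $L^2$ density. So does the unweighted image measure $\nu_0$, because $\nu_0\le2\nu$.
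\end{remark}

\section{Proof of Theorem~\ref{thm:similarity}}\label{sec:similarity-proof}

Lemma~\ref{lem:basic} applies to similarities as it stands, so only Lemma~\ref{lem:rotations} has to be replaced. The map $(g,r)\mapsto rg$ is a smooth embedding of $O(d)\times(0,\infty)$ into $\Mat$, since $r=|rg|/\sqrt d$. Its image is a submanifold of dimension $m+1$. Identifying $(g,z,r)$ with $(rg,z)$, we may therefore regard $\Omega$ as a Borel subset of $\R^N$ with the same Hausdorff dimension.

\begin{lemma}\label{lem:scales}
Let $G=\{rg:g\in O(d),\ a\le r\le b\}$, where $0<a\le1\le b$. Let $\mu\in\mathcal M(\R^d)$ and $s\in\R$ satisfy $J_s(\mu)<\infty$. Then
\[
\int_{G_{1/R}}|\wh\mu(A^T\xi)|^2\,dA\lesssim R^{m+1-d^2-s},\qquad R=|\xi|\ge4/a .
\]
\end{lemma}

\begin{proof}
The maps $A\mapsto Ag$ with $g\in O(d)$ carry $G$ onto itself, so \eqref{eq:average} still holds. Let $V$ be the closed $1/R$-neighbourhood of $\{rg:g\in O(d),\ a/2\le r\le b\}$. For $1\le\rho\le2$ we have $G_{1/R}\subset\rho V$. Enlarge the domain on the right of \eqref{eq:average} to $\rho V$, rescale, and integrate over $\rho$. This gives
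\[
\int_{G_{1/R}}|\wh\mu(A^T\xi)|^2\,dA
\le2^{d^2}\int_V\int_1^2\sigma(\mu)(\rho|A^T\xi|)\,d\rho\,dA .
\]
For $A\in V$, the number $L=|A^T\xi|$ lies between $aR/2-1$ and $bR+1$. Hence $L\ge1$ and $L\sim R$. In polar coordinates,
\[
\int_1^2\sigma(\mu)(\rho L)\,d\rho
\lesssim L^{-d}\int_{L\le|\eta|\le2L}|\wh\mu(\eta)|^2\,d\eta
\lesssim R^{-s}J_s(\mu).
\]
Finally, $V$ has volume $\lesssim R^{m+1-d^2}$ by \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similarity}]
Let $u<\dimH E+\dimH\Omega-(m+1)$, and write $u=s+t-(m+1)$ with real numbers $s<\dimH E$ and $t<\dimH\Omega$. By Lemma~\ref{lem:dimensions}(a), there are $\mu\in\mathcal M(E)$ and $\tau\in\mathcal M(\Omega)$ with $J_s(\mu)$ and $J_t(\tau)$ finite. The support of $\tau$ is compact, so it lies in $G\times\R^d$ for some $G$ as in Lemma~\ref{lem:scales}. Lemmas~\ref{lem:basic} and~\ref{lem:scales} then give $\nu\in\mathcal M(\Omega(E))$ with
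\[
|\wh\nu(\xi)|^2\lesssim|\xi|^{(N-t)+(m+1-d^2-s)}j_t(\xi)=|\xi|^{d-u}j_t(\xi),
\qquad|\xi|\ge4/a .
\]
Since $\wh\nu$ is bounded and $j_t$ is integrable, $J_u(\nu)<\infty$. This proves (i), and Lemma~\ref{lem:dimensions}(b) and (c) give the other two parts.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CPS}
D.~Cheong, T.~Pham, and C.-Y.~Shen,
\emph{Packing sets by rigid motions and similarities},
arXiv:2611.15402 (2026).

\bibitem{Falconer}
K.~J.~Falconer,
\emph{Hausdorff dimension and the exceptional set of projections},
Mathematika \textbf{29} (1982), 109--115.

\bibitem{IMPPSS}
A.~Iosevich, P.~Mattila, E.~Palsson, M.-Q.~Pham, T.~Pham, S.~Senger, and C.-Y.~Shen,
\emph{Packing sets in Euclidean space by affine transformations},
arXiv:2405.03087 (2024).

\bibitem{Keleti}
T.~Keleti,
\emph{Small union with large set of centers},
arXiv:1701.02762 (2017).

\bibitem{Mattila87}
P.~Mattila,
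\emph{Spherical averages of Fourier transforms of measures with finite energy; dimensions of intersections and distance sets},
Mathematika \textbf{34} (1987), 207--228.

\bibitem{MattilaBook}
P.~Mattila,
\emph{Fourier Analysis and Hausdorff Dimension},
Cambridge Studies in Advanced Mathematics 150, Cambridge University Press, 2015.

\bibitem{Mattila22}
P.~Mattila,
\emph{Hausdorff dimension and projections related to intersections},
Publ. Mat. \textbf{66} (2022), 305--323; arXiv:2005.04947.

\bibitem{Oberlin}
D.~M.~Oberlin,
\emph{Exceptional sets of projections, unions of $k$-planes, and associated transforms},
Israel J. Math. \textbf{202} (2014), 331--342; arXiv:1107.4913.

\bibitem{Wolff}
T.~Wolff,
\emph{Local smoothing type estimates on $L^p$ for large $p$},
Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
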